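# Certified range of the t–J model parameters for the CuO₂ plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-sided bounds on the t–J model parameters are derived from the three-band Hubbard model with on-site repulsions $U_d$ and $U_p$. The parameters are defined by exact levels of the spin-polarized plane. The superexchange $J$ and the Zhang–Rice levels are enclosed between the solutions of one few-body problem, taken at two explicit values of the repulsion. No expansion is made, and the inequalities hold for any lattice size. They are evaluated on a torus of 32 cells for two band structures, one of charge-transfer and one of Mott–Hubbard type. With the ratio of the gap to $J$ fixed at its La₂CuO₄ value, $t/J$ for electrons lies in $1.92\div2.09$ when $U_p=0$, and in $1.81\div2.36$ for every $U_p\le5t_{pd}$. For holes it lies in $2.08\div2.95$ when $U_p=0$.

## I. Introduction

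The CuO₂ plane is commonly described by the three-band model [1], and its low-energy states by the t–J model [2]. The exchange $J$ can be measured, while the hopping $t$ has to be calculated.

Belinicher, Chernyshev and Popovich (BCP) [3] fixed the poorly known three-band parameters by fitting $J$ and the charge-transfer gap. They obtained $t/J=2.4\div2.7$ for holes and $2.5\div3.0$ for electrons. Their calculation uses the expansion in intercell hopping of Ref. [4], and they estimated the omitted terms at ten percent.

That expansion was later refined [5,6]. The series for $J$ in the Cu–O hopping was carried to higher orders and converges poorly at realistic parameters [7,8]. The most recent reductions construct Wannier functions from numerical ground states and discard the remaining bands [9,10]. None of these methods bounds its own error. The rigorous results closest to our problem concern spin waves near a flat-band limit [11] and the gap of the one-band model at strong repulsion [12]. Neither applies to the cuprate regime.

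In this paper we replace the expansion by inequalities. We know of no earlier two-sided bound on $J$, $t/J$ or the Zhang–Rice levels that is effective at realistic hybridization. We keep $U_d$ and $U_p$ and omit the intersite repulsion $V_{pd}$, as in Ref. [9].

Several ingredients are known:

- A hole on a ferromagnetic CuO₂ background was studied by Emery and Reiter [13].
- Exchange constants are extracted from one spin flip in quantum chemistry [14].
- Our comparison problem is the spin-wave problem with the majority spins kept in the lowest band (compare Ref. [15]).
- Its couplings have Kanamori's form [16].
- Lower bounds obtained by truncating a positive interaction go back to Bazley and Fox [17].

The new point is that two explicit couplings enclose the exact levels, and do so closely.

In Sec. II we define the t–J parameters through exact levels. Section III gives the bounds, and Sec. IV combines them with the experimental constraint. Section V discusses the results and their limits. Proofs and arithmetic are in the Appendices.

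## II. The three-band model and the quantities to be matched

In the hole representation,

$$
H=\sum_{rr'\sigma}h_{rr'}c^\dagger_{r\sigma}c_{r'\sigma}+\sum_rU_rn_{r\uparrow}n_{r\downarrow}. \tag{1}
$$

The site energy is $0$ on Cu and $\Delta$ on O. The repulsion $U_r\ge0$ is $U_d$ on Cu and $U_p$ on O. The nearest-neighbor Cu–O and O–O elements of $h$ are $-t_{pd}<0$ and $-t_{pp}\le0$. We assume $\Delta_0\equiv\Delta-4t_{pp}>0$.

The lattice is a torus of $L$ cells with square symmetry, whose momenta include $Q=(\pi,\pi)$ and $K=(\pi/2,\pi/2)$. A bracket $\langle\cdot\rangle$ denotes the average over momenta.

Put $c_i=\cos(k_i/2)$, $S=c_x^2+c_y^2=1+\gamma_k$ and $P=c_x^2c_y^2$. Eliminating the oxygen orbitals from $h+x$ leaves $x-\Gamma_k(x)$ on copper, where

$$
\Gamma_k(x)=\frac{4t_{pd}^2\,(yS+8t_{pp}P)}{y^2-16t_{pp}^2P},\qquad y=\Delta+x. \tag{2}
$$

The lowest band has energy $-x_k$ and copper weight $z_k$, given by

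$$
x_k=\Gamma_k(x_k),\qquad z_k=[1-\Gamma_k'(x_k)]^{-1}.
$$

One has $0=x_Q\le x_k\le x_0=W$, with $W(W+\Delta_0)=8t_{pd}^2$.

Let $E_1$ be the bottom of the two upper bands. Eigenvalue interlacing gives $E_1\ge\Delta_0$. Since $\det(\Delta-h_k)=16t_{pp}P(2t_{pd}^2-\Delta t_{pp})$, one has $E_1=\Delta$ whenever $\Delta t_{pp}\le2t_{pd}^2$.

We shall need the site occupations of the lowest band and the corresponding local averages:

$$
n_d=\langle z\rangle,\quad n_O=\frac{1-n_d}{2},\quad
\langle F\rangle_d=\frac{\langle zF\rangle}{n_d},\quad
\langle F\rangle_O=\frac{\langle(1-z)F\rangle}{1-n_d}. \tag{3}
$$

We also put $\zeta=|\langle z\gamma\rangle|$.

Fill the lowest band with up spins. The resulting state $|F\rangle$ has one hole per cell and is an exact eigenstate of $H$. Energies and momenta are counted from it. There are three elementary excitations.

1. **A vacancy**, that is, a doped electron. Its exact energy is $x_k$.
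2. **An added down spin**, that is, the Zhang–Rice state. Its lowest energy at momentum $k$ is $\omega_k$. We call this sector $j=0$.
3. **A reversed spin.** Its lowest energy at momentum $k$ is $\Omega_k$. We call this sector $j=1$.

Consider the t–J model of BCP, with the exchange energy of parallel spins set to zero. There the same excitations have energies $E_v+4t_e\gamma_k$, $E_c-4t_h\gamma_k$ and $-2J(1-\gamma_k)$. We therefore define

$$
t_e=\frac W8,\qquad t_h=\frac{\omega_K-\omega_0}{4},\qquad
J=-\frac{\Omega_Q}{4},\qquad G=\omega_K+x_K. \tag{4}
$$

Here $G=E_c+E_v$ is the distance between the band centers, the counterpart of $E^0_{gap}$ in Ref. [3]. Any t–J model that reproduces the low levels of $H$ must have these parameters.

The hopping $t_e$ is exact and independent of $U_d$ and $U_p$. The other three quantities require the solution of a many-body problem.

## III. Bounds on the superexchange and the gap

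Let $H_j(u)$ be the Hamiltonian (1) in sector $j$, modified in two ways. The repulsions are replaced by $u=(u_d,u_O)$, and the up spins are confined to the lowest band. Then $H_0(u)$ is a one-body problem and $H_1(u)$ is a two-body problem.

We now define two sets of couplings for a trial energy $E$.

For the lower bound choose $0<\theta\le1$ and put

$$
\beta(x)=\frac{8t_{pd}^2}{\theta(x+\Delta_0)},\qquad
g_\pm(x)=\frac12\left[\frac1{x-\beta(x)}\pm\frac1x\right],\qquad
X_q=E_1-E+x_q,
$$

$$
\Lambda_d=\big\langle(1-n_d)g_+(X)+\zeta g_-(X)\big\rangle_d,\qquad
\Lambda_O=\frac{1-n_O}{1-\theta}\Big\langle\frac1{X+\Delta_0}\Big\rangle_O. \tag{5}
$$

For the upper bound choose $b\ge0$ and put

$$
\lambda_r=\frac{1-n_r}{m_r+jW+C_r-E},\qquad
m_r=\frac{h_{rr}+\langle x\rangle_r}{1-n_r}, \tag{6}
$$

with $C_d=b$ and $C_O=\Delta+4t_{pp}+8t_{pd}^2/b$. The two sets of couplings are

$$
\frac1{u_r^-}=\frac1{U_r}+\Lambda_r,\qquad
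\frac1{u_r^+}=\frac1{U_r}+\lambda_r. \tag{7}
$$

The choice $\theta=1$ means $u_O^-=0$, and the choice $b=0$ means $u_O^+=U_p$.

**Theorem.** *Fix the sector $j$ and the total momentum.*

*(i) Let $E_1-E>0$ and $E_1-E>\beta(E_1-E)$. If $H_j(u^-)\ge E$, then $H\ge E$. For $j=0$ and momentum $K$, one may put $\zeta=0$ in Eq. (5).*

*(ii) Let the denominators of $\lambda_r$ in Eq. (6) be positive. If $H_j(u^+)$ has a level $\le E$, then so does $H$.*

The proof is in Appendix A. For $\theta=1$ the condition in (i) is simply $E<E_1-W$. The repulsions may be arbitrarily strong, and $L$ enters only through the band averages.

Each comparison problem reduces to a sign test. Put $w=u_dn_d$ and $v=u_On_O$.

**Added hole.** Let $k=0$ or $K$, and $E<\Delta+v-4t_{pp}\sqrt P$. The lowest level of $H_0(u)$ lies above or below $E$ according as $w$ lies above or below

$$
w_k=E+\Gamma_k(v-E). \tag{8}
$$

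**Reversed spin.** Let $E\le0$ and $w-E>8t_{pd}^2/(\Delta_0-E)$. The lowest level of $H_1(u)$ at momentum $Q$ is $\ge E$ if $\Phi\ge0$, and $\le E$ if $\Phi\le0$, where

$$
\Phi=\Big\langle\frac{z_qD_q}{w+D_q}\Big\rangle,\qquad
D_q=x_q-E-\Gamma_{q+Q}(x_q-E+v). \tag{9}
$$

Both tests are derived in Appendix B.

The two bounds on $J$ coincide at weak hopping. Let $t_{pd}\to0$ with $t_{pp}=O(t_{pd})$, and choose $\theta=b/\Delta=t_{pd}/\Delta$. Both sets in Eq. (7) then give

$$
w\simeq U_d,\qquad v\simeq\frac{2t_{pd}^2}{\Delta^2}\Big(\frac1{U_p}+\frac1{2\Delta}\Big)^{-1}.
$$

Put $\delta_q=\Gamma_q(0)-\Gamma_{q+Q}(0)$, so that $\langle\delta\rangle=0$ and $\langle\delta^2\rangle\simeq16t_{pd}^4/\Delta^2$. To fourth order, the equation $\Phi=0$ reads

$$
-E=\langle\delta^2\rangle\Big(\frac1w+\frac1\Delta\Big)-\frac{4t_{pd}^2v}{\Delta^2}.
$$

Hence both bounds reduce to the known result [7]

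$$
J\simeq\frac{4t_{pd}^4}{\Delta^2}\Big(\frac1{U_d}+\frac2{2\Delta+U_p}\Big). \tag{10}
$$

## IV. Parameter sensitivity and the range of t/J

The interaction in Eq. (1) is positive and annihilates $|F\rangle$. By the variational principle, **$J$ is nonincreasing, and $G$ and $\omega_k$ are nondecreasing, in both $U_d$ and $U_p$.** This allows a few sign tests to replace a scan over the repulsions.

We take the La₂CuO₄ input of BCP. It consists of $J=0.14$ eV, a gap of $2.1$ eV, and a magnetic-polaron energy of $0.42$ eV for each carrier. Thus $G=2.94$ eV, and the constraint is

$$
G=21J. \tag{11}
$$

Fix the band structure, and allow any $U_d$ and any $U_p\le\bar U$. Suppose that for some numbers $U_*$ and $\varepsilon$,

$$
4J(U_*,0)\le\varepsilon,\qquad G(U_*,\bar U)\le21\varepsilon/4. \tag{12}
$$

Then every solution of Eq. (11) has $4J\le\varepsilon$. For $U_d\ge U_*$ this follows from the first inequality. For $U_d\le U_*$ it follows from the second together with Eq. (11). In the same way,

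$$
4J(U_*,\bar U)\ge\varepsilon,\qquad G(U_*,0)\ge21\varepsilon/4 \tag{13}
$$

imply $4J\ge\varepsilon$ for every solution. Since $t_e$ is known exactly, each pair bounds $t_e/J$.

From now on $t_{pd}=1$. We use two band structures:

- **A:** $\Delta=4$, $t_{pp}=0.5$, for which $t_e=0.25$.
- **B:** $\Delta=5$, $t_{pp}=0.4$, for which $t_e=0.2$.

The torus has periods $(4,4)$ and $(4,-4)$. It has 32 cells, and the momentum sectors concerned have dimension above $10^{25}$. Each band average, however, has only nine distinct terms and can be evaluated by hand.

Appendix C lists the tests. They give

$$
\begin{array}{lll}
\text{A:}& 0.480\le4J\le0.520\ \ (U_p=0),& 0.425\le4J\le0.550\ \ (U_p\le5),\\
\text{B:}& 0.400\le4J\le0.415\ \ (U_p=0),& 0.370\le4J\le0.425\ \ (U_p\le5).
\end{array} \tag{14}
$$

For $U_p=0$ the tests also show that $G-21J$ changes sign for $7.8<U_d<10$ in case A, and for $3.4<U_d<3.6$ in case B. By continuity Eq. (11) has a solution there, and by monotonicity it has none elsewhere.

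On these intervals $0.20\le\omega_0\le0.52$ in case A, and $0.20\le\omega_0\le0.32$ in case B. Equations (4) and (11) give

$$
\frac{t_h}{J}=\frac{21}4-\frac{x_K+\omega_0}{4J}, \tag{15}
$$

with $x_K=1$ for A and $x_K=0.8$ for B. Table I collects the results.

**Table I.** Ranges that contain every solution of Eq. (11) on the 32-cell torus. The endpoints are rounded outward.

| Bands | $U_p/t_{pd}$ | $t_e/J$ | $t_h/J$ | $U_d/t_{pd}$ |
|---|---|---|---|---|
| A | 0 | 1.92–2.09 | 2.08–2.95 | 7.8–10 |
| A | 0 to 5 | 1.81–2.36 | | |
| B | 0 | 1.92–2.00 | 2.45–2.85 | 3.4–3.6 |
| B | 0 to 5 | 1.88–2.17 | | |

Restore the units with $J=0.14$ eV, for $U_p=0$.

- Case A has $t_{pd}=1.07\div1.17$ eV, $\Delta=4.3\div4.7$ eV and $U_d=8.4\div11.7$ eV. It is on the charge-transfer side.
- Case B has $t_{pd}=1.34\div1.40$ eV, $\Delta=6.7\div7.0$ eV and $U_d=4.5\div5.1$ eV. It is on the Mott–Hubbard side.

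The two cases lie at opposite ends of the range of $U_d$ considered by BCP. Nevertheless both give $t_e/J=2.0$ to within five percent.

## V. Discussion

The inference from $J$ and the gap to $t/J$ can be made without an approximate reduction of the three-band model. For $U_p=0$, the electron ranges have half-widths of 4% and 2%, and these include the whole error of the many-body calculation. The BCP range has a half-width of 9% and does not include the error of the reduction.

All the electron ranges in Table I lie below the BCP interval $2.5\div3.0$. BCP prefer parameter sets with $V_{pd}>0$, which we have not treated, but their admissible region includes $V_{pd}=0$. Case A therefore shows that the two data alone do not force $t_e/J\ge2.5$. For holes our ranges are compatible with $2.4\div2.7$. They are proved, but they are not narrower.

The bounds also provide a check on numerical reductions. The set $\Delta=3.5$, $t_{pp}=0.5$, $U_d=6$, $U_p=3$ is the benchmark of Refs. [9,10]; we call its band structure C. On our torus it has $t_e=0.272$, and Appendix C gives

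$$
0.157<J<0.205,\qquad 1.32<t_e/J<1.73. \tag{16}
$$

Thus $J>0.57\,t_e$. The estimate $4t^2/U\approx0.32\,t$, formed from the downfolded on-site repulsion alone [9], is far below this bound. The difference agrees with the importance that those works assign to density-assisted hopping.

The results have three limits.

1. The proof requires $|F\rangle$ to be a Slater determinant, so it does not cover $V_{pd}>0$.
2. The Theorem holds for all lattice sizes and all band structures that meet its conditions. The numbers refer only to the stated bands and torus.
3. Equation (11) is an input. It uses the polaron energies of BCP and their premise that a single $J$ describes the spins. With ring exchange [18], the $J$ of Eq. (4) differs from the value deduced from the magnon velocity. The tests should then be repeated with the corrected ratio $G/J$.

## Appendix A: Proof of the Theorem

Write a state as $\psi=\sum_rc^\dagger_{r\downarrow}\varphi(r)$, where $\varphi(r)$ contains $L-j$ up spins. Split $c_{r\uparrow}=f_r+a_r$ into its lowest-band and upper-band parts. If $\Pi$ projects on the lowest band, then

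$$
\{f_r,f^\dagger_{r'}\}=\Pi_{rr'},\qquad
\{a_r,a^\dagger_{r'}\}=\delta_{rr'}-\Pi_{rr'},\qquad \Pi_{rr}=n_r.
$$

Let $\varphi_\nu$ be the component with $\nu$ up spins in the upper bands. It has $\nu+j$ vacancies in the lowest band, each of energy between $0$ and $W$. This decomposition preserves the total momentum.

Let $T$ be the noninteracting part of $H$, counted from $|F\rangle$, minus $E$. It conserves $\nu$, and

$$
\langle\psi|H-E|\psi\rangle=\sum_\nu\langle\varphi_\nu|T|\varphi_\nu\rangle
+\sum_{r,\nu}U_r\|f_r\varphi_\nu(r)+a_r\varphi_{\nu+1}(r)\|^2. \tag{A1}
$$

The quadratic form of the comparison problem is

$$
\langle\varphi_0|H_j(u)-E|\varphi_0\rangle=\langle\varphi_0|T|\varphi_0\rangle+\sum_ru_r\|f_r\varphi_0(r)\|^2. \tag{A2}
$$

### Part (i)

*Removal of the higher components.* The hypothesis implies $E_1-E>W$. On $\varphi_\nu$ we have $T\ge\nu E_1-W-E$, which is positive for $\nu\ge1$. We may therefore discard the $T$ terms with $\nu\ge2$ and the interaction terms with $\nu\ge1$.

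Put $\eta_r=u_r^-f_r\varphi_0(r)$ and $\xi(r)=a_r^\dagger\eta_r$. Completing squares gives

$$
U_r\|\chi\|^2\ge2\,\mathrm{Re}\langle\eta_r|\chi\rangle-\|\eta_r\|^2/U_r,
$$

$$
\langle\varphi_1|T|\varphi_1\rangle+2\,\mathrm{Re}\langle\xi|\varphi_1\rangle\ge-\langle\xi|T^{-1}|\xi\rangle.
$$

Sites with $u_r^-=0$ are omitted. Apply the first inequality to $\chi=f_r\varphi_0(r)+a_r\varphi_1(r)$. We prove below that

$$
\langle\xi|T^{-1}|\xi\rangle\le\sum_r\Lambda_r\|\eta_r\|^2. \tag{A3}
$$

Given this, the coefficient of $\|f_r\varphi_0(r)\|^2$ in the resulting lower bound is

$$
2u_r^--(u_r^-)^2(1/U_r+\Lambda_r)=u_r^-.
$$

So (A1) is at least (A2) with $u=u^-$, and part (i) follows.

*The down-spin resolvent.* On the component $\nu=1$ we have $T\ge h+\hat X$. Here $h$ acts on the down spin, and $\hat X$ is $E_1-E$ plus the vacancy energies. These two operators commute, so we may treat $\hat X$ as a number $x\ge E_1-E$.

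Divide the oxygen block of $h+x$ into fractions $\theta$ and $1-\theta$. Eliminate the first fraction by a Schur complement, and bound the second by its lowest eigenvalue. This gives

$$
h+x\ge\big[x-\Gamma_k(x)/\theta\big]_{\rm Cu}\oplus\big[(1-\theta)(x+\Delta_0)\big]_{\rm O}. \tag{A4}
$$

For $\theta=1$ the vector $\xi$ lies on copper. We then use directly the copper block of $(h+x)^{-1}$, which is $[x-\Gamma_k(x)]^{-1}$.

Since $P\le S^2/4$, Eq. (2) gives

$$
\Gamma_k(x)\le\frac{4t_{pd}^2S}{y-2t_{pp}S}.
$$

The right side is increasing and convex on $0\le S\le2$. Hence $[x-\Gamma_k/\theta]^{-1}$ is bounded by a convex function of $S$ with end values $1/x$ and $1/(x-\beta)$. This function lies below its chord, so

$$
[x-\Gamma_k(x)/\theta]^{-1}\le g_+(x)+\gamma_kg_-(x). \tag{A5}
$$

Both $g_+$ and $g_-=\beta/[2x(x-\beta)]$ are positive and decreasing in $x$.

In real space, $\gamma_k$ connects neighboring Cu sites $l$ and $l+\delta$ with amplitude $1/4$. Also $\Pi_{l,l+\delta}=\langle z\gamma\rangle$. Contracting the operators $a_r$, we obtain

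$$
\begin{aligned}
\langle\xi|T^{-1}|\xi\rangle\le{}&(1-n_d)\sum_l\langle\eta_l|g_+(\hat X)|\eta_l\rangle
-\frac{\langle z\gamma\rangle}4\sum_{l,\delta}\langle\eta_l|g_-(\hat X)|\eta_{l+\delta}\rangle\\
&+\frac{1-n_O}{1-\theta}\sum_{r\in{\rm O}}\langle\eta_r|(\hat X+\Delta_0)^{-1}|\eta_r\rangle.
\end{aligned} \tag{A6}
$$

By the Schwarz inequality, the second term is at most $\zeta\sum_l\langle\eta_l|g_-(\hat X)|\eta_l\rangle$.

For $j=0$ and momentum $K$ the second term vanishes. In that case $\eta_l\propto e^{iK\cdot l}f_l|F\rangle$. The matrix element between $f_l|F\rangle$ and $f_{l+\delta}|F\rangle$ is the same for all four neighbors, and $\sum_\delta e^{iK\cdot\delta}=0$.

*The vacancy distribution.* It remains to show that, for every decreasing function $p$,

$$
\langle\eta_r|p(\hat X)|\eta_r\rangle\le\langle p(X)\rangle_r\,\|\eta_r\|^2. \tag{A7}
$$

For $j=0$ the vector $\eta_r$ is proportional to $f_r|F\rangle$, and equality holds.

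For $j=1$ it is proportional to a Slater determinant of two orthonormal vacancy orbitals. One of them, $\phi$, is the normalized orbital removed by $f_r$. Call the other $\phi'$.

Let $\Theta_s$ project on the momenta with $x_q\le s$. The probability that both vacancies have energy $\le s$ is the Gram determinant of $\Theta_s\phi$ and $\Theta_s\phi'$. It is at most

$$
\|\Theta_s\phi\|^2\,\|\Theta_s\phi'\|^2\le\|\Theta_s\phi\|^2.
$$

The vacancy energies are nonnegative, so the probability that their sum is $\le s$ obeys the same bound. This proves (A7). It is an elementary case of stochastic domination for determinantal measures [19].

Equations (A6) and (A7) give (A3). ∎

### Part (ii)

Take a nonzero $\varphi_0$ for which (A2) with $u=u^+$ is nonpositive. Choose

$$
\varphi_1(r)=-\frac{s_r}{1-n_r}\,a_r^\dagger f_r\varphi_0(r),\qquad \varphi_{\nu\ge2}=0,
$$

where $s_r$ depends only on the type of site. This state has the same momentum as $\varphi_0$.

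Since $f_r^2=0$, we have $f_r\varphi_1(r)=0$. The interaction in (A1) is therefore exactly $\sum_rU_r(1-s_r)^2\|f_r\varphi_0(r)\|^2$.

The mean energy in $\varphi_1(r)$ has the following parts.

- The promoted up spin contributes $(h_{rr}+n_r\langle x\rangle_r)/(1-n_r)$.
- The vacancy created by $f_r$ contributes $\langle x\rangle_r$. Together with the previous term this gives $m_r$.
- For $j=1$, the other vacancy contributes at most $W$.
- For the down spin, $h\le\mathrm{diag}(C_r)$. This holds because the Cu–O block of $h$ has squared norm $8t_{pd}^2$ and the oxygen block is at most $\Delta+4t_{pp}$. For $b=0$ we take $s_O=0$ and use the fact that the copper block of $h$ vanishes.

Since $\|\varphi_1(r)\|^2=s_r^2\|f_r\varphi_0(r)\|^2/(1-n_r)$, we find

$$
\langle\psi|H-E|\psi\rangle\le\langle\varphi_0|T|\varphi_0\rangle
+\sum_r\big[U_r(1-s_r)^2+s_r^2/\lambda_r\big]\|f_r\varphi_0(r)\|^2.
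$$

The minimum of the bracket over $s_r$ is $u_r^+$. The right side is then nonpositive. ∎

## Appendix B: The comparison problems

For $j=0$ the comparison Hamiltonian is $h$ with an added potential $w$ on Cu and $v$ on O. Eliminating oxygen gives Eq. (8).

For $j=1$ use the identity

$$
\|f_r\varphi_0(r)\|^2=n_r\|\varphi_0(r)\|^2-|\langle F|f_r^\dagger|\varphi_0(r)\rangle|^2.
$$

It gives

$$
H_1(u)=R-\sum_ru_r|\chi_r\rangle\langle\chi_r|,\qquad \chi_r=c^\dagger_{r\downarrow}f_r|F\rangle,
$$

where $R$ is $H_0(u)$ plus the vacancy energy.

At momentum $Q$ there are three Bloch sums of the $\chi_r$. The copper sum is even under both axial reflections through a Cu site. Each oxygen sum is odd under one of them.

Outside the fully even subspace the copper attraction is absent, and the net oxygen interaction is nonnegative. There $H_1(u)$ is bounded below by $h$ with the potential $w$ on Cu alone. This operator exceeds $E$ when $w-E>8t_{pd}^2/(\Delta_0-E)$. The same condition gives $R>E$.

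In the fully even subspace, $H_1(u)$ is a rank-one perturbation of $R$. A vacancy at $q$ accompanies a down spin at $q+Q$. The position of the lowest level relative to $E$ is therefore decided by the sign of

$$
1-u_d\Big\langle\frac{z_q}{w+D_q}\Big\rangle=\frac{\Phi}{n_d}.
$$

This is the test (9).

## Appendix C: Evaluation on the 32-cell torus

Table II gives the band data. The shift by $Q$ replaces each $c_i^2$ by $1-c_i^2$. All three band structures have $E_1=\Delta$.

**Table II.** Here $\alpha_\pm=(2\pm\sqrt2)/4$, and $N$ is the multiplicity of the momentum.

| $c_x^2,\ c_y^2$ | $N$ | $x$ (A) | $z$ (A) | $x$ (B) | $z$ (B) | $x$ (C) | $z$ (C) |
|---|---|---|---|---|---|---|---|
| 0, 0 | 1 | 0 | 1 | 0 | 1 | 0 | 1 |
| ½, 0 | 4 | .44949 | .90825 | .37228 | .93519 | .50000 | .88889 |
| 1, 0 | 2 | .82843 | .85355 | .70156 | .89043 | .90754 | .82925 |
| ½, ½ | 4 | 1 | .80000 | .80000 | .86207 | 1.10850 | .76500 |
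| 1, ½ | 4 | 1.46410 | .73584 | 1.17831 | .81167 | 1.60535 | .69841 |
| 1, 1 | 1 | 2 | .66667 | 1.60000 | .75758 | 2.17617 | .62815 |
| $\alpha_-,\alpha_-$ | 4 | .29289 | .93177 | .23431 | .95524 | .33112 | .91443 |
| $\alpha_-,\alpha_+$ | 8 | .91548 | .82555 | .75115 | .87592 | 1.01006 | .79517 |
| $\alpha_+,\alpha_+$ | 4 | 1.70711 | .70088 | 1.36569 | .78546 | 1.86617 | .66225 |

The resulting values of $(n_d,\zeta,m_d)$ are

- A: $(0.82141,\ 0.04160,\ 5.0730)$,
- B: $(0.87326,\ 0.03030,\ 5.8978)$,
- C: $(0.79262,\ 0.04581,\ 4.7732)$.

We use $\theta=1$ and $b=0$ throughout. Thus $v=0$ in part (i) of the Theorem, and $v=U_pn_O$ in part (ii).

In Table III the exchange test is made at $E=-\varepsilon$, and the gap test at $E=21\varepsilon/4-x_K$.

- The conclusions $4J<\varepsilon$ and $G>21\varepsilon/4$ use part (i), with $w=u_d^-n_d$ rounded down. They hold for every $U_p$.
- The opposite conclusions use part (ii), with $w=u_d^+n_d$ rounded up. They hold for $U_p$ up to the listed value.

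Rounding in these directions is allowed because $H_j(u)$ increases with $u$. The side conditions of Sec. III hold in every row. Each test is passed with a margin, so continuity in $E$ makes the conclusions strict.

**Table III.** The sign tests.

| Row | Bands | $U_p$ | $U_d$ | $\varepsilon$ | $w$ | $32\Phi$ | $4J$ vs $\varepsilon$ | $w$ | $w_K$ | $G$ vs $21\varepsilon/4$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 1 | A | 0 | 8.6 | .520 | 5.306 | +.025 | < | 4.841 | 4.880 | < |
| 2 | A | 0 | 9.0 | .480 | 6.096 | −.015 | > | 4.275 | 4.223 | > |
| 3 | A | 5 | 7.6 | .550 | 4.837 | +.063 | < | 4.378 | 4.453 | < |
| 4 | A | 5 | 6.0 | .425 | 4.313 | −.114 | > | 3.503 | 3.493 | > |
| 5 | B | 0 | 3.5 | .415 | 2.831 | +.051 | < | 2.784 | 2.797 | < |
| 6 | B | 0 | 3.5 | .400 | 2.894 | −.072 | > | 2.738 | 2.679 | > |
| 7 | B | 5 | 3.4 | .425 | 2.756 | +.080 | < | 2.708 | 2.728 | < |
| 8 | B | 5 | 3.1 | .370 | 2.579 | −.030 | > | 2.464 | 2.451 | > |
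| 9 | A | 0 | 7.8 | .510 | 5.413 | −.012 | > | 4.544 | 4.702 | < |
| 10 | A | 0 | 10 | .490 | 5.917 | +.005 | < | 4.457 | 4.375 | > |
| 11 | B | 0 | 3.4 | .410 | 2.816 | −.047 | > | 2.712 | 2.757 | < |
| 12 | B | 0 | 3.6 | .405 | 2.905 | +.015 | < | 2.805 | 2.718 | > |
| 13 | C | 3 | 6.0 | .820 | 3.713 | +.142 | < | | | |
| 14 | C | 3 | 6.0 | .630 | 4.086 | −.068 | > | | | |

Rows 1–8 are instances of Eqs. (12) and (13) and give Eq. (14). Rows 9–12 locate $U_d$. Rows 13 and 14 give Eq. (16).

The bounds on $\omega_0$ follow from Eq. (8) with $k=0$ and $U_p=0$, as shown in Table IV.

**Table IV.** Tests for $\omega_0$ at the ends of the allowed intervals of $U_d$.

| Bands | $U_d$ | $E$ | $w$ | $w_0$ | Conclusion |
|---|---|---|---|---|---|
| A | 7.8 | .20 | 4.687 | 4.644 | $\omega_0\ge E$ |
| A | 10 | .52 | 5.900 | 5.925 | $\omega_0\le E$ |
| B | 3.4 | .20 | 2.729 | 2.700 | $\omega_0\ge E$ |
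| B | 3.6 | .32 | 2.907 | 2.917 | $\omega_0\le E$ |

Monotonicity extends these bounds over the whole intervals.
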